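\documentclass[twocolumn,pra,amsmath,amssymb,floatfix]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle_{\infty}}
\newcommand{\dn}{|{\Downarrow}\rangle}
\newcommand{\up}{|{\Uparrow}\rangle}

\begin{document}
\title{Relaxation and the size limit of two-level dynamics in spin-orbit coupled lattice bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a Mott insulator of two-component bosons on $N$ sites, prepared fully polarized and then subjected to spin-orbit coupling. Earlier simulations of the effective spin chain showed relaxation at moderate couplings and undamped two-level oscillations at strong couplings. We prove that, for almost all couplings and every even $N\ge4$, the chain has non-degenerate levels and gaps. It follows that the long-time average $\bar M$ of the absolute magnetization vanishes as $N$ grows, and that each spin becomes completely mixed, however strong the couplings are. The oscillating regime is therefore a finite-size effect. At strong coupling we obtain the whole crossover, $\bar M\simeq(2/\pi)e^{-N/N_*}$, where $N_*\simeq16(U_{ab}/U)^2$ is set by the ratio of the inter- and intra-component interactions. For odd $N\ll N_*$ we prove that the magnetization stays frozen at all times. No thermalization hypothesis is used.
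\end{abstract}

\maketitle

\section{Introduction}

How an isolated many-body system comes to rest is a basic question of statistical mechanics. Two conditions are known to be sufficient \cite{Reimann,Linden,Short}. The initial state should spread over many eigenstates, and no two pairs of levels should have the same energy gap. The first condition can be checked for product states \cite{Farrelly}. The second is usually assumed, because it involves every level of an interacting Hamiltonian.

Non-degenerate gaps are known to be typical when the local couplings can be varied independently \cite{HuangHarrow,Huang}. For translation-invariant systems they enter as a hypothesis in the thermalization theorem of Ref.~\cite{Pilatowsky}. Non-degenerate levels have been established for some uniform chains \cite{Keating,ShiraishiTasaki,Riddell}, but free fermions always have degenerate gaps. Recently, Shiraishi proved thermalization of large subsystems in an XX ring of prime length \cite{Shiraishi}. There the gaps are split by a site-dependent perturbation that vanishes as the ring grows. None of these results covers a given uniform interacting chain with only two adjustable couplings.

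Ultracold atoms provide such chains, and their relaxation can be observed \cite{Trotzky}. In a Mott insulator, synthetic spin-orbit (SO) coupling \cite{Lin} produces an XYZ model with a Dzyaloshinskii-Moriya (DM) interaction \cite{Piraud,Zhao,Peotta}. Ng simulated a quench of this model from the polarized state for up to 16 sites, and classified the dynamics by the time-averaged magnetization \cite{Ng}. At moderate couplings the spins relaxed. At strong couplings, even chains oscillated between the two polarized states, while odd chains stayed ferromagnetic. The change was interpreted as a transition between interaction regimes.

In this paper we treat the same quench analytically, for chains of arbitrary length. We prove that even chains have non-degenerate gaps for almost all values of the two couplings. The magnetization then relaxes in long chains at almost all couplings, including those classified as non-stationary in Ref.~\cite{Ng}. The couplings stay fixed as the length grows.

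We also determine what replaces the transition. At strong coupling there is a length $N_*$, which we give explicitly, such that the amplitude of the two-level oscillation is $e^{-N/N_*}$. For almost all couplings, the rest of the signal vanishes at most times. Below $N_*$, the even-odd effect holds uniformly in time.

Section~II specifies the model and its symmetries. Section~III states the results on relaxation and on the even-odd effect. Their scope is discussed in Sec.~IV, and Sec.~V concludes. The three longer proofs are given in Appendices A, B and C.

\section{System}

We start from the effective Hamiltonian of Ref.~\cite{Ng}, which describes strongly repulsive bosons at unit filling on an open chain. Let $J$ be the tunnel coupling and $t_{so}$ the SO coupling. Let $U$ and $U_{ab}$ be the intra- and inter-component interactions. The model depends on the two positive ratios
\begin{equation}
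s=t_{so}/J,\qquad u=U_{ab}/U .
\end{equation}
The second is called $U_r$ in Ref.~\cite{Ng}. With Pauli operators $X_j,Y_j,Z_j$, with $\hbar=1$, and with energies in units of $J^2/U_{ab}$, the Hamiltonian is
\begin{align}
H=\sum_{j=1}^{N-1}\big[&g_xX_jX_{j+1}+g_yY_jY_{j+1}+g_zZ_jZ_{j+1}\nonumber\\
&+g_d(Z_jX_{j+1}-X_jZ_{j+1})\big],\label{H}
\end{align}
where
\begin{align}
g_x&=s^2-1,& g_y&=-(s^2+1),\nonumber\\
g_z&=(s^2-1)(2u-1),& g_d&=-2us .
\end{align}
Two combinations will recur:
\begin{align}
\gamma&=g_x-g_y=2s^2,\nonumber\\
\kappa&=|g_x|+|g_y|+|g_z|+2|g_d| .
\end{align}
The first is the amplitude for flipping two parallel neighbors. The second bounds the norm of each bond term.

We use three symmetries of $H$. Time reversal changes the sign of every Pauli operator. The operator $\Pi=\prod_jY_j$ exchanges the polarized states $\dn$ and $\up$, up to a phase. The operator $\mathcal R$ is the reflection $j\to N+1-j$ followed by $\prod_jZ_j$; each of these two steps reverses the DM term. The last two symmetries obey
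\begin{equation}
\Pi\mathcal R=(-1)^N\mathcal R\Pi .\label{anti}
\end{equation}

\section{Many-body dynamics}

The system starts in $\dn$ and evolves under $H$. Let $M(t)$ be the expectation value of $\hat M=N^{-1}\sum_jZ_j$. We use the diagnostic of Ref.~\cite{Ng} with an infinite averaging window,
\begin{equation}
\bar M=\av{|M|},\qquad \av{f}=\lim_{\tau\to\infty}\frac1\tau\int_0^\tau f(t)\,dt .
\end{equation}
We write $E_\alpha$ and $|\alpha\rangle$ for the levels and eigenstates, and $p_\alpha=|\langle\alpha\dn|^2$ for the overlap probabilities.

The long-time behavior rests on the following property of the spectrum.

\begin{theorem}\label{gaps}
For every even $N\ge4$ there is a nonzero polynomial $\mathcal P_N(s,u)$ with rational coefficients such that, whenever $\mathcal P_N(s,u)\ne0$, the levels of $H$ are non-degenerate and the gaps $E_\alpha-E_\beta$, $\alpha\ne\beta$, are all distinct.
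\end{theorem}

We call $(s,u)$ \emph{generic} if none of the $\mathcal P_N$ vanishes. The non-generic couplings lie on countably many algebraic curves, so they have measure zero. Every pair that is algebraically independent over the rationals is generic.

The proof is in Appendix~A. It continues the SO coupling to the complex value $s=-i$, where the chain consists of free fermions that hop in one direction only. Analytic continuation in $u$ permutes the modes of these fermions in all possible ways. As a result, the interaction splits every coincidence of gaps at first order.

\subsection{Relaxation dynamics}

We next need the initial state to spread over many levels. A bound of order $N^{-1/2}$, up to logarithms, is known for product states \cite{Farrelly}. For the crossover we also need its dependence on the couplings, which we derive in Appendix~B.

\begin{lemma}\label{ipr}
For all positive $s,u$ and all $N\ge4$,
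\begin{equation}
I\equiv\sum_\alpha p_\alpha^2\le\frac{800\,\kappa}{\gamma\sqrt{N-1}} .\label{I}
\end{equation}
\end{lemma}

Let $\Lambda_j(t)$ be the purity of spin $j$. It equals $1/2$ for a completely mixed spin.

\begin{theorem}\label{relax}
For generic couplings and even $N\ge4$,
\begin{equation}
\bar M^2\le\av{M^2}\le I,\qquad \av{\Lambda_j}\le\tfrac12+\tfrac32 I
\end{equation}
for every site $j$. In particular, $\bar M=O(N^{-1/4})$ and $\av{\Lambda_j}\to\frac12$ as $N\to\infty$ at fixed couplings.
\end{theorem}

\emph{Proof.} Let $O$ be $\hat M$ or a single Pauli operator, and let $o(t)$ be its expectation value. A non-degenerate eigenstate is invariant under time reversal, so $O_{\alpha\alpha}=0$. Since the gaps are distinct, the usual dephasing argument \cite{Short} gives
\begin{equation}
\av{o^2}=\sum_{\alpha\ne\beta}p_\alpha p_\beta|O_{\alpha\beta}|^2
\le\sum_\alpha p_\alpha^2(O^2)_{\alpha\alpha}\le I .\label{dephase}
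\end{equation}
The claims follow from the Cauchy-Schwarz inequality and from $2\Lambda_j=1+\langle X_j\rangle^2+\langle Y_j\rangle^2+\langle Z_j\rangle^2$. \hfill$\square$

Larger blocks also become stationary. For non-degenerate gaps, the reduced state of $m$ spins differs from its time average by at most $2^m\sqrt I$ in trace norm, on average over time \cite{Linden}. Theorem~\ref{gaps} and Lemma~\ref{ipr} make this vanish for every fixed $m$.

Theorem~\ref{relax} places no upper limit on $s$ or $u$. Thus no open set of couplings supports a non-stationary magnetization in long even chains.

\subsection{Even-odd effect}

We now take $u$ large and $s\ge u$, so that the Ising term dominates. The polarized states are then the highest states of that term. Let $\Omega$ be the difference between the two highest levels of $H$, counted with multiplicity. Define
\begin{equation}
N_*=\Big(\frac{4g_z}{\gamma}\Big)^2=4(2u-1)^2(1-s^{-2})^2\simeq16u^2 .
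\end{equation}

\begin{theorem}\label{cross}
Let $o(1)$ denote a quantity that tends to zero as $u\to\infty$, uniformly in $s\ge u$ and in $N\ge4$.

(a) For either parity of $N$, for all such couplings, and uniformly in $t$,
\begin{equation}
\big|M(t)+e^{-N/N_*}\cos\Omega t\big|\le1-e^{-N/N_*}+o(1).\label{a}
\end{equation}

(b) For even $N$ and generic couplings,
\begin{equation}
\big\langle\big(M+e^{-N/N_*}\cos\Omega t\big)^2\big\rangle_\infty=o(1),\label{b}
\end{equation}
and consequently
\begin{equation}
\bar M=\frac2\pi\,e^{-N/N_*}+o(1).\label{law}
\end{equation}
\end{theorem}

The proof is in Appendix~C. As in the transverse-field Ising chain \cite{Calabrese}, the quench creates pairs of domain walls. Their number has a Poisson distribution with mean $N/N_*$. The component without walls has weight $e^{-N/N_*}$ and oscillates coherently. Each of the other components spreads over a continuum of levels.

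\subsubsection{Even number case: Crossover of the two-level dynamics}

For $N\ll N_*$, Eq.~(\ref{a}) gives $M(t)=-\cos\Omega t+o(1)$ at all times. This establishes the two-level dynamics seen in Ref.~\cite{Ng}. Oscillations at the frequency of the tunnel splitting are also familiar from finite Ising chains \cite{Damski}.

When $N$ is comparable to $N_*$, the components with domain walls carry a finite weight. Equation~(\ref{b}) shows that their contribution to the magnetization vanishes at most times. What remains is a single cosine of reduced amplitude. Since $\Omega\ne0$ by Theorem~\ref{gaps}, its absolute value averages to Eq.~(\ref{law}). The crossover is therefore governed by the single variable $N/N_*$. It is independent of the DM term in this limit.

\subsubsection{Odd number case: Frozen magnetization}

For odd $N$, the symmetries $\Pi$ and $\mathcal R$ anticommute by Eq.~(\ref{anti}). Every level then has even multiplicity, and $\Omega=0$. Moreover, $\dn$ and $\up$ have opposite eigenvalues of $\mathcal R$, so
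\begin{equation}
\langle{\Uparrow}|e^{-iHt}\dn=0
\end{equation}
for all times and all couplings. This is an instance of the spin-parity effect in tunneling \cite{Loss,Delft}. It makes exact the perturbative cancellation noted in Ref.~\cite{Ng}.

The selection rule alone does not keep the magnetization from decaying. That follows from Eq.~(\ref{a}), which now reads
\begin{equation}
M(t)\le1-2e^{-N/N_*}+o(1).
\end{equation}
For $N\ll N_*$, the magnetization stays at $-1+o(1)$ forever.

\section{Discussion}

The most strongly coupled time traces in Ref.~\cite{Ng} have $s=8$, $u=4$ and $N\le12$. For these couplings our formula gives $N_*\approx190$. Although Theorem~\ref{cross} is asymptotic, this indicates why the simulated chains appeared non-stationary. The same length limits the use of this quench for preparing superpositions of the two polarized states. The weight of the oscillating doublet is $e^{-N/N_*}$, so a fixed weight requires $U_{ab}/U$ to grow as $\sqrt N$.

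Our results have several limitations. They concern the spin model (\ref{H}), without higher-order corrections or heating. The time average is taken before the limit of large $N$, and we do not bound the time needed to reach it. We do not claim that the exponent in $\bar M=O(N^{-1/4})$ is optimal, and we give no rate for the errors in Theorem~\ref{cross}. For blocks of several spins we prove stationarity, but we do not identify the stationary state as thermal.

We also do not locate the non-generic curves. They include the line $u=1$, where site-dependent rotations turn Eq.~(\ref{H}) into the Heisenberg chain. Theorems~\ref{relax} and \ref{cross}(b) need not apply at the rational couplings used in simulations, whereas Theorem~\ref{cross}(a) has no such restriction. Finally, the long-time magnetization of odd chains with $N\gtrsim N_*$ remains open. Time reversal does not force it to vanish there.

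\section{Conclusion}

We have proved that even chains of SO coupled lattice bosons have non-degenerate gaps for almost all couplings. After a quench from the polarized state, long even chains lose their magnetization and each spin becomes completely mixed. The two regimes found numerically are joined by a crossover in the system size, which at strong coupling follows the law $\bar M\simeq(2/\pi)e^{-N/N_*}$. Below $N_*$, even chains oscillate and odd chains stay frozen for all times.

\appendix

\section{Derivation of the non-degenerate gaps}

Let $N=2n\ge4$. Take $\mathcal P_N$ to be the discriminant of the characteristic polynomial of $H\otimes1+1\otimes H$ on the symmetric subspace. It is a polynomial in $s,u$ with rational coefficients. It is nonzero exactly when the sums $E_\alpha+E_\beta$, $\alpha\le\beta$, are distinct, and this implies both claims of Theorem~\ref{gaps}. As in Refs.~\cite{Keating,HuangHarrow}, it suffices to find one point where the polynomial is nonzero. We look for it at complex couplings.

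\subsection{A free-fermion line}

We apply a Jordan-Wigner transformation along the $y$ axis \cite{Peotta},
$c_j=\big[\prod_{i<j}(-Y_i)\big](Z_j-iX_j)/2$. It gives
\begin{align}
H=\sum_j\big[&2u(s-i)^2c_j^\dagger c_{j+1}+2u(s+i)^2c_{j+1}^\dagger c_j\nonumber\\
&+2(u-1)(s^2-1)(c_j^\dagger c_{j+1}^\dagger+c_{j+1}c_j)\big]\nonumber\\
&-(s^2+1)W,\label{JW}
\end{align}
where $W=\sum_jY_jY_{j+1}$. At $s=-i$, the interaction and one of the hopping terms vanish.

Because $N$ is even, the operators
\begin{equation}
f_j=\big[c_j+(-1)^jc^\dagger_{N+1-j}\big]/\sqrt2\label{f}
\end{equation}
are canonical fermions. For an $N\times N$ matrix $m$, put $\hat m=\sum_{ij}m_{ij}(f_i^\dagger f_j-\delta_{ij}/2)$. Define two matrices by their action on the standard basis,
\begin{equation}
Te_j=e_{j-1},\qquad Ae_j=(-1)^j(e_{N-j}-e_{N+2-j}),
\end{equation}
with $e_0=e_{N+1}=0$. Inserting Eq.~(\ref{f}) gives $\hat T=\sum_jc_j^\dagger c_{j+1}$ and $\hat A=\sum_j(c_j^\dagger c_{j+1}^\dagger+c_{j+1}c_j)$; all other terms cancel in pairs. Therefore, at $s=-i$,
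\begin{equation}
H=-8u\,\hat h,\qquad h=T+xA,\qquad x=\frac{u-1}{2u}.
\end{equation}

We need three properties of $F(\varepsilon,x)=\det(\varepsilon-h)$, which has integer coefficients.

First, $\Tr(T^kA)$ vanishes for odd $k$, and $\Tr(T^{2r}A)=2(-1)^{n-r}$ for $0\le r<n$. Hence the term of $F$ linear in $x$ is
\begin{equation}
-x\sum_k\varepsilon^{N-1-k}\Tr(T^kA)=2x(\varepsilon-\varepsilon^3+\dots\pm\varepsilon^{N-1}).
\end{equation}

Second, $\det h=\pm x^N$. To see this, expand along column $1$, row $N$, column $N$ and row $1$, in that order. Each has a single remaining entry $\pm x$. What is left is the same matrix for $N-4$ sites, and for two sites the determinant is $x^2$.

Third, conjugation by $\mathrm{diag}((-1)^j)$ reverses $T$ and preserves $A$. So $F(-\varepsilon,-x)=F(\varepsilon,x)$.

The first two properties give
\begin{equation}
F=\varepsilon^N+x\varepsilon\,w(\varepsilon,x)\pm x^N,\label{F}
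\end{equation}
where $w$ is an integer polynomial with $w(\varepsilon,0)=2-2\varepsilon^2+O(\varepsilon^4)$.

\subsection{Permutations of the modes}

\begin{lemma}\label{mono}
The roots $\varepsilon_1(x),\dots,\varepsilon_N(x)$ of $F$ are distinct functions. Every permutation of them is produced by analytic continuation along some loop in $x$.
\end{lemma}

\emph{Proof.} By Eq.~(\ref{F}), for small $x$ there are $N-1$ roots with $\varepsilon^{N-1}\simeq-2x$, and one root $\varepsilon\simeq\mp x^{N-1}/2$. A small loop around $x=0$ permutes the former cyclically and fixes the last.

Suppose that every loop fixed the last root. It would then be an entire function of $x$, bounded by $\|h\|$, and hence of degree at most one. This contradicts its zero of order $N-1\ge3$. So the group of permutations is transitive. Since it contains an $(N-1)$-cycle, it is doubly transitive. It remains to find one transposition, because all others are then conjugate to it.

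We find it with the help of a prime, a classical device for computing Galois groups \cite{Osada}. Let $p$ be a prime divisor of the odd number $N-1$, and let $|\cdot|$ be the $p$-adic absolute value on $\overline{\mathbb Q}_p$. Substituting $x=\varepsilon^{N-1}y$ turns $F=0$ into
\begin{equation}
1+y\,w(\varepsilon,\varepsilon^{N-1}y)\pm\varepsilon^{N(N-2)}y^N=0 .
\end{equation}
By Hensel's lemma this has a unique solution $y\in\mathbb Z_p[[\varepsilon]]$ with $y(0)=-1/2$. The solution is even, by the symmetry of $F$. Thus $F(\varepsilon,\phi(\varepsilon))=0$ for an odd series
\begin{align}
\phi&=-\tfrac12\varepsilon^{N-1}\big[1+\varepsilon^2+O(\varepsilon^4)\big],\\
\phi'&=-\tfrac12\varepsilon^{N-2}\big[(N-1)+(N+1)\varepsilon^2+O(\varepsilon^4)\big].\label{dphi}
\end{align}

We use the Weierstrass preparation theorem in the following form. If a series has $p$-integral coefficients and its first unit coefficient has degree $k$, then it has exactly $k$ zeros in $|\varepsilon|<1$, counted with multiplicity.

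Since $p$ divides $N-1$ but not $N+1$, the bracket in Eq.~(\ref{dphi}) has two zeros in this disc. They are nonzero and opposite, say $\pm\varepsilon_c$, and hence simple. Put $x_c=\phi(\varepsilon_c)$, so that $0<|x_c|=|\varepsilon_c|^{N-1}<1$. The series $\phi-x_c$ has $N-1$ zeros in the disc, all of absolute value $|\varepsilon_c|$. The zero $\varepsilon_c$ is double. The others are simple, because $\phi(-\varepsilon_c)=-x_c\ne x_c$.

At these points Eq.~(\ref{F}) gives $|\partial_xF|=|\varepsilon|\ne0$. They are therefore roots of $F(\cdot,x_c)$ with the same multiplicities. The product of all roots is $\pm x_c^N$, so the remaining root has absolute value $|x_c|^{N-1}<|\varepsilon_c|$ and is simple.

We have found a value $x_c$ at which $F$ has exactly one multiple root. This root is double, and $\partial_xF\ne0$ there. The number $x_c$ is algebraic, being a zero of the discriminant of $F$. The same statements therefore hold after embedding it and the roots in $\mathbb C$. A small loop around its image exchanges exactly two roots. \hfill$\square$

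\subsection{Interaction energies}

Let $P_k(x)$ be the spectral projectors of $h$. Define
\begin{equation}
\mathcal B(m,m')=2^{1-N}\Tr(W\hat m\hat m'),\quad B_{kl}=\mathcal B(P_k,P_l).
\end{equation}
In terms of Majorana operators, $W$ is purely quartic, so it is orthogonal under the trace to constant and quadratic operators. Hence $\mathcal B$ is symmetric. Also $B_{kk}=0$, because $\hat P_k^2=1/4$.

\begin{lemma}\label{indep}
The functions $\varepsilon_k(x)$ are linearly independent over $\mathbb C$. So are the functions $B_{kl}(x)$, $k<l$.
\end{lemma}

\emph{Proof.} By Lemma~\ref{mono}, a linear relation remains valid when the modes are permuted. Subtracting from $\sum_ka_k\varepsilon_k=0$ its image under a transposition gives $(a_k-a_l)(\varepsilon_k-\varepsilon_l)=0$. All $a_k$ are thus equal. They vanish because $\Tr h=2(-1)^nx\ne0$.

For the second claim we compute a few values of $\mathcal B$. Let $\mu_j$, $t_j$, $t_j'$, $\Delta_j$, $\Delta_j'$ be the coefficients in $\hat m$ of $c_j^\dagger c_j$, $c_j^\dagger c_{j+1}$, $c_{j+1}^\dagger c_j$, $c_j^\dagger c_{j+1}^\dagger$, $c_{j+1}c_j$. Taking the trace bond by bond gives
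\begin{equation}
\mathcal B(m,m)=\sum_j(\mu_j\mu_{j+1}-t_jt_j'+\Delta_j\Delta_j').
\end{equation}
In particular, $\mathcal B(h,h)=(N-1)x^2$.

The identity matrix has $\hat 1=\sum_{j\le n}(-1)^j(c_j^\dagger c_{N+1-j}^\dagger+{\rm H.c.})$, so only the middle bond contributes to $\mathcal B(m,1)$. On that bond, Eq.~(\ref{f}) gives $\Delta_n=\Delta_n'=(-1)^n(m_{nn}+m_{n+1,n+1})/2$. Therefore $\mathcal B(m,1)=(m_{nn}+m_{n+1,n+1})/2$. We obtain
\begin{equation}
\begin{array}{c|ccc}
m&1&h&h^2\\ \hline
\Tr m&N&2(-1)^nx&2(N-1)x^2\\
\mathcal B(m,1)&1&(-1)^nx&2x^2
\end{array}\label{table}
\end{equation}

Two consequences follow. First, the row sums $R_k=\sum_lB_{kl}=\mathcal B(P_k,1)$ are not all equal. Otherwise $\mathcal B(m,1)/\Tr m$ would be the same for $m=1$ and $m=h$. By Lemma~\ref{mono}, the $R_k$ are then pairwise distinct.

Second, $B_{kl}$ is not \emph{additive}, that is, not of the form $v_k+v_l$ for all $k\ne l$. Suppose it were, and put $L(m)=\sum_kv_k\Tr(P_km)$. For polynomials $m,m'$ in $h$ we would have
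\begin{equation}
\mathcal B(m,m')=L(m)\Tr m'+L(m')\Tr m-2L(mm').
\end{equation}
Setting $m'=1$ and using Eq.~(\ref{table}) gives
\begin{equation}
L(1)=\tfrac1{2(N-1)},\quad L(h)=\tfrac{(-1)^nx}{N-1},\quad L(h^2)=\tfrac{x^2}{N-2}.
\end{equation}
Then $\mathcal B(h,h)=[4/(N-1)-2/(N-2)]x^2$. This differs from $(N-1)x^2$ for $N\ge4$.

For a symmetric array $a_{kl}$ and four distinct indices, write $\delta a=a_{kl}-a_{k'l}-a_{kl'}+a_{k'l'}$. If $\delta a$ always vanishes, then $a$ is additive, with $v_k=(a_{kl}+a_{kl'}-a_{ll'})/2$. So $\delta B\ne0$ for some four indices, and by Lemma~\ref{mono} for any four.

Now suppose that $\sum_{k<l}a_{kl}B_{kl}=0$ with constant coefficients. Antisymmetrizing over the transpositions $(k\,k')$ and $(l\,l')$ gives $\delta a\,\delta B=0$. Hence $a_{kl}=v_k+v_l$, and the relation becomes $\sum_kv_kR_k=0$. One more transposition shows that all $v_k$ are equal. They vanish because $\sum_kR_k=\mathcal B(1,1)=1$. \hfill$\square$

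\subsection{Splitting of the gaps}

By Lemma~\ref{indep}, we can choose $x\ne1/2$ at which no nontrivial integer combination of the $\varepsilon_k$, or of the $B_{kl}$, vanishes. We fix $u=1/(1-2x)$. At $s=-i$ the levels are
\begin{equation}
E_\nu=-4u\sum_k\nu_k\varepsilon_k,\qquad\nu\in\{\pm1\}^N,
\end{equation}
with projectors $\prod_k(\frac12+\nu_k\hat P_k)$. They are distinct, and hence analytic in $s$ nearby.

By Eq.~(\ref{JW}), $\partial_sH$ at this point is a traceless quadratic operator plus $2iW$. A product of $r$ different $\hat P_k$ has degree exactly $2r$ in the Majorana operators. First-order perturbation theory therefore gives
\begin{equation}
\partial_sE_\nu=(\text{linear in }\nu)+4i\sum_{k<l}\nu_k\nu_lB_{kl}.
\end{equation}

Take two different unordered pairs $\{\nu^1,\nu^4\}$ and $\{\nu^2,\nu^3\}$, and let $\mathcal E=E_{\nu^1}+E_{\nu^4}-E_{\nu^2}-E_{\nu^3}$. If $\nu^1+\nu^4\ne\nu^2+\nu^3$, then $\mathcal E\ne0$ already at $s=-i$. Otherwise put $q=(\nu^1-\nu^2)/2$ and $r=(\nu^1-\nu^3)/2$. Both vectors are nonzero. Their supports are disjoint, since $\nu^4=\nu^1-2q-2r$ has entries $\pm1$. The linear terms cancel, and
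\begin{equation}
\partial_s\mathcal E=16i\sum_{k<l}(q_kr_l+q_lr_k)B_{kl}\ne0 .
\end{equation}
There are finitely many such $\mathcal E$, so all are nonzero for small $s+i\ne0$. Thus $\mathcal P_N$ is not the zero polynomial, which proves Theorem~\ref{gaps}.

\section{Derivation of the bound on the overlaps}

We bound the return amplitude $\mathcal L(t)=\langle{\Downarrow}|e^{-iHt}\dn$ for $|t|\le t_0=1/(50\kappa)$. We may assume $\gamma(N-1)\ge\kappa$, since Eq.~(\ref{I}) is trivial otherwise. In this appendix, brackets denote expectation values in $\dn$.

On the polarized state the DM terms telescope. Thus $H\dn=H'\dn$, where
\begin{equation}
H'=(N-1)g_z+\gamma\sum_jX_jX_{j+1}+g_d(X_1-X_N).
\end{equation}
It follows that $\langle[H,O]\rangle=\langle[H',O]\rangle$ for every operator $O$. We follow the observable $Q=\sum_jQ_j$, with $Q_j=X_jY_{j+1}$. It satisfies
\begin{equation}
\langle Q\rangle=0,\quad\langle Q^2\rangle=N-1,\quad\langle i[H,Q]\rangle=2\gamma(N-1).
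\end{equation}

Expand $Q(t)=\sum_m(it)^m\,\mathrm{ad}_H^mQ/m!$, where $\mathrm{ad}_HO=[H,O]$. The operator $\mathrm{ad}_H^mQ_j$ is a sum of at most $(m+2)!/2$ nested commutators with bond terms. Each has norm at most $(2\kappa)^m$. Each acts on an interval of at most $m+2$ sites that contains $j$ and $j+1$.

For the mean, replace the outermost $H$ by $H'$. A term of $\mathrm{ad}_H^{m-1}Q_j$ overlaps at most $m+2$ bonds. It reaches a given end of the chain for at most $m$ values of $j$. Using $2|g_d|\le\kappa\le\gamma(N-1)$, we get
\begin{equation}
\frac{|\langle\mathrm{ad}_H^mQ\rangle|}{m!}\le2\gamma(N-1)(m+1)^2(2\kappa)^{m-1}.
\end{equation}
Since $\sum_{m\ge2}(m+1)^225^{1-m}<1/2$, the linear term dominates:
\begin{equation}
|\langle Q(t)\rangle|\ge\gamma(N-1)|t| .
\end{equation}

For the standard deviation $\sigma(t)$ of $Q(t)$, note that $\mathrm{ad}_H^mQ_j$ and $\mathrm{ad}_H^mQ_{j'}$ are uncorrelated in a product state when $|j-j'|>2m+1$. The triangle inequality gives
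\begin{equation}
\frac{\sigma(t)}{\sqrt{N-1}}\le\sum_{m\ge0}\sqrt{4m+3}\,\binom{m+2}{2}25^{-m}<3 .
\end{equation}

In the matrix element $\langle{\Downarrow}|Qe^{-iHt}\dn$, we can let $Q$ act to the left or to the right. Comparing the two gives $|\langle Q(t)\rangle|\,|\mathcal L(t)|\le\sigma(0)+\sigma(t)$. Hence
\begin{equation}
|\mathcal L(t)|\le\min\{1,\theta/|t|\},\qquad\theta=\frac4{\gamma\sqrt{N-1}} .
\end{equation}
Finally, $|\mathcal L|^2=\sum_{\alpha\beta}p_\alpha p_\beta e^{i(E_\alpha-E_\beta)t}$, and a triangular window has a non-negative Fourier transform. Therefore
\begin{equation}
I\le\frac1{t_0}\int_{-t_0}^{t_0}\Big(1-\frac{|t|}{t_0}\Big)|\mathcal L(t)|^2dt\le\frac{4\theta}{t_0},
\end{equation}
which is Eq.~(\ref{I}).

\section{Derivation of the crossover law}

It suffices to prove Theorem~\ref{cross} along sequences with $u\to\infty$ and $N/N_*\to\mu\in[0,\infty]$, where $N$ is either constant or tends to infinity. If $\mu=\infty$, part (a) is trivial. Part (b) then follows from Theorem~\ref{relax}, because $\kappa/\gamma\le u+5/2$ for $s\ge u\ge1$.

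We now take $\mu<\infty$ and $N\to\infty$, and return to constant $N$ at the end. Below, $C$ denotes constants that are uniform along the sequence.

\subsection{Removal of pair creation}

Let $\eta=\gamma/g_z=4/\sqrt{N_*}$, so that $N\eta^2\to16\mu$. Let $D=\sum_j(1-Z_jZ_{j+1})/2$ be the number of domain walls. Then
\begin{equation}
G\equiv N-1-H/g_z=2D+\eta V,
\end{equation}
where, with $\sigma_j^\pm=(X_j\pm iY_j)/2$,
\begin{align}
V={}&-\sum_j\big(\sigma_j^+\sigma_{j+1}^+-s^{-2}\sigma_j^+\sigma_{j+1}^-+{\rm H.c.}\big)\nonumber\\
&+\frac us\sum_{j=2}^{N-1}X_j(Z_{j-1}-Z_{j+1})\nonumber\\
&+\frac us(Z_{N-1}X_N-X_1Z_2).\label{V}
\end{align}

Call $O=\sum_jo_j$ \emph{local} if each $o_j$ has bounded norm, acts on an interval of bounded length around $j$, and commutes with $\Pi$. Commutators of local operators are local. So is the component $O^{(m)}$ that changes $D$ by $m$, which we take term by term. The DM term in the second line of Eq.~(\ref{V}) conserves $D$. The components $V^{(\pm1)}$ come only from the two ends, and have bounded norm.

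Let $q_j$ project on configurations with a wall on some bond that touches the support of $o_j$. Then $\sum_jq_j\le CD$. Where $q_j=0$, any flip inside the support creates a wall. A term that conserves $D$ therefore acts there as a number, which by the symmetry $\Pi$ is the same for both polarizations. For Hermitian $O$ this gives
\begin{equation}
\pm\big(O^{(0)}-\langle{\Downarrow}|O^{(0)}\dn\big)\le CD .\label{est0}
\end{equation}
A term that lowers $D$ satisfies $o_j=o_jq_j$. The Cauchy-Schwarz inequality then shows that, for states $\psi$ with at most $k$ walls,
\begin{equation}
\|O^{(m)}\psi\|\le C\sqrt{N(k+1)}\,\|\psi\|,\qquad m\ne0 .\label{est1}
\end{equation}
The case $m>0$ follows from $m<0$ by taking adjoints.

We apply the standard Schrieffer-Wolff transformation \cite{MacDonald} to third order, with $S=\eta S_1+\eta^2S_2+\eta^3S_3$. Suppose that the term of order $\eta^r$ is the local operator $O$ before $S_r$ is included. The choice $S_r=\sum_{m\ne0}O^{(m)}/(2m)$ removes all of it except $O^{(0)}$. In particular,
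\begin{equation}
S_1=\tfrac14(V^{(2)}-V^{(-2)})+\tfrac12(V^{(1)}-V^{(-1)}).
\end{equation}
Taylor's formula, whose remainder is bounded by $\|\mathrm{ad}_S^4G\|/4!$, yields
\begin{equation}
\tilde G\equiv e^SGe^{-S}=E_0+2D+\eta K+\eta^2K'+R .\label{SW}
\end{equation}
Here $E_0$ is a number, $K=V^{(0)}$, and $\|R\|\le CN\eta^4$. The operators $K$ and $K'$ conserve $D$, and by Eq.~(\ref{est0}) they lie between $-CD$ and $CD$.

In this frame the initial state is $e^S\dn$. The observable is unchanged in the limit, since $\|e^S\hat Me^{-S}-\hat M\|\le\|[S,\hat M]\|\le C\eta$.

For small $\eta$, the operator $\tilde G-E_0-R$ is at least $D$, and it vanishes on the two states with $D=0$. Since $\|R\|\to0$, the two lowest levels of $\tilde G$ form an isolated doublet. Their eigenvectors can be chosen as eigenvectors of $\Pi$, and then
\begin{equation}
\chi_\pm=(1\pm\Pi)\dn/\sqrt2+o(1).\label{doublet}
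\end{equation}
They correspond to the two highest levels of $H$.

\subsection{Dilute domains}

Uniform superpositions of a few domains behave as bosons, in the same way as collective fluctuations do \cite{Goderis}. Introduce bosonic modes $b_\ell$, $\ell\ge1$, and a linear map $\iota$ from finite Fock vectors to the chain,
\begin{equation}
\iota\,b_{\ell_1}^\dagger\cdots b_{\ell_k}^\dagger|0\rangle=N^{-k/2}\sum_{j_1,\dots,j_k}|j_1,\ell_1;\dots;j_k,\ell_k\rangle .
\end{equation}
The state on the right has up spins exactly on the intervals $[j_i,j_i+2\ell_i-1]$. The sum runs over positions at which these intervals are separated from each other and from the ends. Counting positions shows that $\iota$ preserves the inner products of fixed vectors as $N\to\infty$.

Write $\simeq$ when the difference tends to zero in norm. For each fixed vector $\xi$, we claim that
\begin{align}
N^{-1/2}V^{(2)}\iota\xi&\simeq-\iota\,b_1^\dagger\xi,\nonumber\\
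N^{-1/2}V^{(-2)}\iota\xi&\simeq-\iota\,b_1\xi,\label{bos}\\
K\iota\xi&\simeq\iota\,K_\infty\xi,\nonumber
\end{align}
where $K_\infty=-2\sum_{\ell\ge1}(b_{\ell+1}^\dagger b_\ell+{\rm H.c.})$.

Consider configurations in which a domain lies within a fixed distance of another domain or of an end. There are $O(N^{k-1})$ of them, so they carry norm $O(N^{-1/2})$. By Eqs.~(\ref{est0}) and (\ref{est1}), the three operators on the left are bounded at fixed $D$. We may therefore discard these configurations.

On the remaining ones, $V^{(2)}$ creates a new domain of length two with amplitude $-1$. The exceptions are $O(1)$ positions near or inside an existing domain, which again contribute $O(N^{-1/2})$. The operator $V^{(-2)}$ removes a domain of length two. This proves the first two relations.

The operator $K$ has three parts. Pair flips move either wall of a domain by two sites with amplitude $-1$, without removing the domain. This gives $K_\infty$. The exchange term conserves $D$ only when two walls lie on adjacent bonds, which does not occur here. The DM term moves a wall by one site, with opposite signs for the left and right walls. Each resulting domain of odd length is reached once by each kind of move, so these contributions cancel in the sum over positions. This proves the third relation.

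Equations~(\ref{est1}) and (\ref{bos}) give $S\iota\xi\simeq\sqrt\mu\,\iota(b_1-b_1^\dagger)\xi$. Equation~(\ref{est1}) also gives $\|S^m\dn\|\le C^m\sqrt{m!}$, so the exponential series converges uniformly along the sequence. The initial state thus becomes a coherent state,
\begin{equation}
e^S\dn\simeq e^{-\mu/2}\sum_k\frac{(-\sqrt\mu)^k}{\sqrt{k!}}\,\Phi_k,\label{coh}
\end{equation}
where $\Phi_k=\iota\,(b_1^\dagger)^k|0\rangle/\sqrt{k!}$. More precisely, if the sum is truncated at $k_0$, the limit superior of the error tends to zero as $k_0\to\infty$.

Fix $k\ge1$. On the sector $D=2k$, Eq.~(\ref{SW}) shows that $(\tilde G-E_0-4k)/\eta$ acts as $K$, up to an error $C(k\eta+N\eta^3)\to0$. The operator $K$ preserves this sector and is bounded on it. Duhamel's formula and Eq.~(\ref{bos}) then give, for fixed $\tau$,
\begin{equation}
\langle\Phi_k|e^{-i\tau(\tilde G-E_0-4k)/\eta}|\Phi_k\rangle\to\big[\langle0|b_1e^{-i\tau K_\infty}b_1^\dagger|0\rangle\big]^k .
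\end{equation}
For one boson, $K_\infty$ is uniform hopping on a half-line. Its spectral measure at the end site is the semicircle law on $[-4,4]$.

The rescaled spectral measure of $\Phi_k$ therefore converges weakly to the $k$-fold convolution of this law. The limit has no atoms, so the largest atom along the sequence tends to zero. In other words, $\Phi_k$ has a uniformly vanishing overlap with the eigenvectors of $\tilde G$. By Eq.~(\ref{doublet}), the same holds for $\Phi_0=\dn$ and the eigenvectors outside the doublet. Combining this with Eq.~(\ref{coh}), we obtain
\begin{equation}
\langle\chi_\pm|e^S\dn\to\frac{e^{-\mu/2}}{\sqrt2},\qquad\max_{\alpha\ne\pm}p_\alpha\to0 .\label{weights}
\end{equation}

If $N$ is constant, then $\mu=0$ and $\|\eta V\|\to0$. Equations~(\ref{doublet}) and (\ref{weights}) then hold directly, with $S=0$.

\subsection{Magnetization}

Equation~(\ref{doublet}) gives $\langle\chi_+|\hat M|\chi_-\rangle\to-1$ and $\langle\chi_\pm|\hat M|\chi_\pm\rangle=0$. By Eq.~(\ref{weights}), the terms of $M(t)$ with both levels in the doublet sum to $-e^{-\mu}\cos\Omega t+o(1)$, uniformly in $t$.

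The projector on the doublet approaches the projector on $D=0$, which commutes with $\hat M$. The cross terms between the doublet and its complement are thus $o(1)$. The complement has weight $1-e^{-\mu}+o(1)$, and $\|\hat M\|=1$. This proves Eq.~(\ref{a}).

For even $N$ and generic couplings, all terms of $M(t)$ have different frequencies, as in Eq.~(\ref{dephase}). The terms with at least one level outside the doublet have mean square at most
\begin{equation}
2\sum_{\alpha\ne\pm}\sum_\beta p_\alpha p_\beta|\hat M_{\alpha\beta}|^2\le2\max_{\alpha\ne\pm}p_\alpha\to0 .
\end{equation}
This proves Eq.~(\ref{b}). Equation~(\ref{law}) follows because $\Omega\ne0$, so that $\av{|\cos\Omega t|}=2/\pi$.

\end{document}
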